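\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\bf A maximum principle proof of the zero dissipation limit to a rarefaction wave with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Huang, Li and Wang showed that a rarefaction wave adjacent to vacuum is the limit, at an algebraic rate, of solutions of the one-dimensional isentropic Navier--Stokes equations with vanishing viscosity. We give a short proof in which the rate comes from the relative entropy and two pointwise comparison arguments. No energy estimate for derivatives has to be uniform in the viscosity. The rates improve for every adiabatic exponent $\g>1$. For $\g>3$ the initial profile has to be narrower than the one originally chosen, and we prove that this correction is necessary.
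\end{abstract}

\noindent\textbf{Keywords}: compressible Navier--Stokes equations, vanishing viscosity, rarefaction wave, vacuum, maximum principle.

\section{Introduction and main result}

We study the limit $\e\to0$ in the isentropic Navier--Stokes system
\begin{equation}\label{ns}
\left\{\begin{array}{ll}
\rho_t+(\rho u)_x=0, & x\in\R,\ t>0,\\[1mm]
(\rho u)_t+\big(\rho u^2+p(\rho)\big)_x=\e\,u_{xx},&
\end{array}\right.
\end{equation}
for the density $\rho$ and the velocity $u$, with pressure $p(\rho)=\rho^\g/\g$, $\g>1$. We write $m=\rho u$ for the momentum. Setting $\e=0$ gives the Euler system
\begin{equation}\label{eul}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+\big(\rho u^2+p(\rho)\big)_x=0 .
\end{equation}
Its characteristic speeds are $u\pm\rho^{(\g-1)/2}$, and the Riemann invariant $u-\frac{2}{\g-1}\rho^{(\g-1)/2}$ is constant across a rarefaction wave of the second family.

Away from vacuum, the inviscid limit of \eqref{ns} was established by Hoff and Liu \cite{HL} for shocks and by Xin \cite{Xin} for rarefaction waves. Chen and Perepelitsa \cite{CP} treated general data with positive far-field density by compensated compactness. A shock cannot border a vacuum, but a rarefaction wave can \cite{LS}, and this case was solved by Huang, Li and Wang \cite{HLW}. They cut the wave off at a small density and estimate the perturbation in $H^1$, by three weighted energy estimates in which the powers of $\e$ and of the cut-off are followed term by term. Their method was extended to heat-conducting gases in \cite{LW,LWW}, and planar waves in three dimensions were treated in \cite{BWX,HLWX}.

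To describe the wave, fix $\rho_+>0$ and $u_+\in\R$, and put
\[
u_-=u_+-\tfrac{2}{\g-1}\rho_+^{(\g-1)/2},\qquad w_+=u_++\rho_+^{(\g-1)/2}.
\]
We parametrize the 2-rarefaction curve through $(\rho_+,u_+)$ by the characteristic speed $w\in[u_-,w_+]$. Along this curve $\rho=R(w)$, $u=U(w)$ and $m=M(\rho)$, where
\begin{equation}\label{curve}
\begin{gathered}
R(w)=\Big(\frac{\g-1}{\g+1}(w-u_-)\Big)^{\frac2{\g-1}},\qquad
U(w)=u_-+\frac{2}{\g+1}(w-u_-),\\
M(\rho)=u_-\rho+\frac{2}{\g-1}\rho^{\frac{\g+1}2}.
\end{gathered}
\end{equation}
The solution of \eqref{eul} whose initial state is vacuum for $x<0$ and $(\rho_+,u_+)$ for $x>0$ is the following function of $\xi=x/t$:
\begin{equation}\label{wave}
\rho^{r_2}(\xi)=R\big(\min\{\max\{\xi,u_-\},w_+\}\big),\qquad m^{r_2}=M(\rho^{r_2}).
\end{equation}
Its cut-off at density $\mu\in(0,\rho_+)$ is $\rho^{r_2}_\mu=\max\{\mu,\rho^{r_2}\}$, $m^{r_2}_\mu=M(\rho^{r_2}_\mu)$.

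We take from \cite{HLW} the cut-off, the form of the initial data and the relative entropy identity. Our observation is that the relative entropy already gives uniform convergence when it is combined with two crude pointwise bounds,
\[
\e\,|\rho_x|\le C\rho^{(\g+3)/2},\qquad \e\,u_x\le C\rho^\g .
\]
These bounds need not be small, and the second is only one-sided. Both follow by comparison with a power of the background density. For the first we use the effective velocity $u+\e\rho_x/\rho^2$, which goes back to Kanel' \cite{Kanel} and Bresch and Desjardins \cite{BD}. Haspot \cite{Haspot} obtained $L^\infty$ bounds from its damped transport equation. For the second we use the effective flux $\e u_x-p(\rho)$, to which Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} applied the maximum principle; see also \cite{BH}. In those three papers the pointwise bounds serve to prove global existence at fixed viscosity. Here they replace the weighted derivative estimates of \cite{HLW}.

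Set
\begin{equation}\label{N}
\beta=\max\Big\{1,\frac{\g-1}2\Big\},\qquad
N=1+\beta+\max\{3,\beta\}=\max\Big\{5,\frac{\g+7}2,\g\Big\}.
\end{equation}

\begin{theorem}\label{thm1}
Let $\g>1$ and $0<a\le 1/N$, and put
\begin{equation}\label{param}
\mu=\e^a|\ln\e|,\qquad \delta=\mu^\beta/|\ln\e| .
\end{equation}
There is $\e_0>0$ such that, for $0<\e<\e_0$, the system \eqref{ns} with the initial data \eqref{data}, of cut-off $\mu$ and width $\delta$, has a global smooth solution $(\rho^\e,m^\e=\rho^\e u^\e)$ with the following properties.
\begin{itemize}
\item[(1)] The density is positive, and
\begin{gather*}
(\rho^\e-\rho_\mu^{r_2},\,m^\e-m_\mu^{r_2}),\ (\rho^\e,m^\e)_x\in C\big((0,\infty);L^2(\R)\big),\\
u^\e_{xx},\ m^\e_{xx}\in L^2\big(0,\infty;L^2(\R)\big).
\end{gather*}
\item[(2)] As $\e\to0$, $(\rho^\e,m^\e)$ tends to $(\rho^{r_2},m^{r_2})$ at every point $(x,t)\ne(0,0)$. For each $h>0$ there is $C_h$, independent of $\e$, such that
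\begin{equation}\label{rate}
\sup_{t\ge h}\big\|(\rho^\e,m^\e)(\cdot,t)-(\rho^{r_2},m^{r_2})(\cdot/t)\big\|_{L^\infty}\le C_h\,\e^a|\ln\e| .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The exponent in \cite[Theorem 1.1]{HLW} is $a=1/6$ for $\g\le2$ and $a=1/(\g+4)$ for $\g>2$. It is always smaller than $1/N$. With this $a$, \eqref{rate} is the rate stated there for the density, and for the momentum when $\g\ge3$. For $\g<3$ the momentum rate stated there is $\e^b|\ln\e|^{-1/2}$, with $b=1/8$ for $\g\le2$ and $b=\frac{\g+1}{4(\g+4)}$ for $2<\g<3$. Since $b<a$, it also follows from \eqref{rate}.
\end{remark}

\begin{remark}\label{rem-corr}
Two points in the statement of \cite{HLW}, as it appears in the arXiv version, need correction. First, (1) is written there with the uncut wave. But $\rho^\e\to\mu$ as $x\to-\infty$, so $\rho^\e-\rho^{r_2}\notin L^2(\R)$. Second, the width chosen there is $\delta=\e^a$ for all $\g$. For $\g\le3$ this agrees with \eqref{param}, so our initial data are exactly theirs. For $\g>3$ the stated density rate is false for that width (Remark \ref{rem-false}), and \eqref{param} restores it.
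\end{remark}

Section 2 contains the facts we need about the smoothed wave, and Section 3 proves Theorem \ref{thm1}. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $\int$ without limits for integration in $x$ over $\R$. The constants $C$ depend only on $\g$, $\rho_+$ and $u_+$.

\section{Rarefaction waves}

We smooth the cut-off wave by means of the Burgers equation, as in \cite{MN,Xin,HLW}. Let $0<\mu<\min\{1,\rho_+\}$ and $\delta>0$, and define $w_-$ by $R(w_-)=\mu$. The solution of
\begin{equation}\label{burgers}
w_t+ww_x=0,\qquad w(x,0)=w_0(x)=\frac{w_++w_-}2+\frac{w_+-w_-}2\tanh\frac x\delta
\end{equation}
is smooth for $t\ge0$ and is given by $w(x,t)=w_0(y)$, where $x=y+tw_0(y)$. Put
\begin{equation}\label{smooth}
\br=R(w),\qquad \bu=U(w),\qquad c=\br^{(\g-1)/2}=\frac{\g-1}{\g+1}(w-u_-).
\end{equation}
Then $\mu<\br<\rho_+$, $\ w=\bu+c$ and $\br_x/\br=\bu_x/c$, and $(\br,\bu)$ solves \eqref{eul}. The initial data for \eqref{ns} are
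\begin{equation}\label{data}
(\rho^\e,u^\e)(x,0)=(\br,\bu)(x,0).
\end{equation}

\begin{lemma}\label{lem-wave}
For $t\ge0$,
\begin{gather}
0<\bu_x\le \frac{Cc}\delta,\qquad |\bu_{xx}|\le\frac{2\bu_x}{\delta},\label{w1}\\
\|\bu_x\|_{L^1}\le C,\qquad \|\bu_x\|_{L^\infty}+\|\bu_{xx}\|_{L^1}\le\frac C{\delta+t}.\label{w2}
\end{gather}
Every power $f=\br^{\alpha}$ satisfies
\begin{equation}\label{w3}
|f_x|\le C_\alpha f/\delta,\qquad |f_{xx}|\le C_\alpha f/\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\bu_x=\frac2{\g+1}w_x$ and
\[
w_x=\frac{w_0'(y)}{1+tw_0'(y)},\qquad w_{xx}=\frac{w_0''(y)}{(1+tw_0'(y))^3}.
\]
Thus \eqref{w1} follows from $0<w_0'\le2(w_0-w_-)/\delta$ and $|w_0''|\le2w_0'/\delta$. Next, $\|w_x\|_{L^1}=w_+-w_-$, and $w_x\le C/(\delta+t)$ because $w_0'\le C/\delta$. Since $w_{xx}$ changes sign once, $\|w_{xx}\|_{L^1}=2\|w_x\|_{L^\infty}$. This proves \eqref{w2}. Finally, \eqref{w3} follows from \eqref{w1}, because $(\ln\br)_x=\bu_x/c$ and $(\ln\br)_{xx}=\bu_{xx}/c-\frac{\g-1}2(\bu_x/c)^2$.
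\end{proof}

\begin{lemma}\label{lem-approx}
For $\delta\le1/2$ and $t>0$,
\[
\big\|(\br,\br\bu)(\cdot,t)-(\rho^{r_2},m^{r_2})(\cdot/t)\big\|_{L^\infty}
\le C\mu+C\Big(\delta+\frac{\delta|\ln\delta|}{t}\Big)^{1/\beta}.
\]
\end{lemma}

\begin{proof}
Let $w^*$ be the point of $[w_-,w_+]$ nearest to $x/t=w+y/t$, so that $\rho_\mu^{r_2}=R(w^*)$. Then $|w^*-w|\le|y|/t$. Also, $w^*$ lies between $w$ and $w_+$ if $y\ge0$, and between $w_-$ and $w$ if $y\le0$, so $|w^*-w|\le Ce^{-2|y|/\delta}$. Using the first bound when $|y|\le\delta|\ln\delta|$ and the second otherwise, we get $|w^*-w|\le C\delta+\delta|\ln\delta|/t$. It remains to note that $R$ is H\"older continuous with exponent $1/\beta$ on $[u_-,w_+]$, that $|\rho^{r_2}_\mu-\rho^{r_2}|\le\mu$, and that $M$ is Lipschitz on $[0,\rho_+]$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The change of variables $(x,t)\mapsto(x/\e,t/\e)$ turns the viscosity into $1$ and the width $\delta$ into $L=\delta/\e$. We work in the new variables, still called $(x,t)$, until we return to Theorem \ref{thm1}. Thus Lemma \ref{lem-wave} holds with $L$ in place of $\delta$. Let $(\rho,u)$ be the solution with the data \eqref{data}, and write
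\[
\phi=\rho-\br,\qquad \theta=\ln(\rho/\br),\qquad \psi=u-\bu,\qquad
D=\partial_t+u\partial_x,\qquad \partial=\rho^{-1}\partial_x .
\]
By the mass equation, $D$ commutes with $\partial$, and $\frac d{dt}\int\rho f=\int\rho Df$.

The only result we quote is the standard local theory at fixed viscosity, which is also the starting point of \cite{HLW}. There is a unique smooth solution on a maximal interval $[0,T_*)$, with $\rho$ bounded away from zero on compact time intervals and $(\phi,\psi)\in C([0,T_*);H^k(\R))$ for every $k$. Moreover, $T_*=\infty$ if $\|(\phi,\psi)\|_{H^1}+\|1/\rho\|_{L^\infty}$ is bounded on $[0,T_*)$. See \cite{Sol,MV} for the $H^1$ theory and \cite{CDNP,KV} for the propagation of higher derivatives.

\begin{theorem}\label{thm31}
Let $L\ge3$ and $0<\mu<\min\{1,\rho_+\}$, and put
\[
\cE=\frac{\ln L}{\mu L},\qquad \kappa=\frac{\cE}{\mu^{(\g-1)/2}}.
\]
There is $\kappa_0=\kappa_0(\g,\rho_+,u_+)\in(0,1)$ such that, if $\kappa\le\kappa_0$, then $T_*=\infty$,
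\begin{equation}\label{main}
|\theta|^3+|\psi/c|^3\le C\cE/c\le C\kappa
\end{equation}
at every point, and $u_{xx},m_{xx}\in L^2(\R\times(0,\infty))$.
\end{theorem}

We first prove \eqref{main} under the a priori assumption
\begin{equation}\label{assump}
|\theta|\le1,\qquad |\psi|\le c\qquad\text{on }\R\times[0,T],\quad T<T_* .
\end{equation}
It makes $\rho$ comparable to $\br$. Note that $\br c^2=\br^\g$ and, since $\br\ge\mu$,
\begin{equation}\label{kn}
1/L\le\kappa\,\br c .
\end{equation}
By \eqref{burgers}, every function $f$ of $w$ satisfies $Df=(\psi-c)f_x$. In particular, Lemma \ref{lem-wave}, \eqref{assump} and \eqref{kn} give
\begin{equation}\label{slow}
|D\bu|+|Dc|\le Cc^2/L\le C\kappa\,\br^\g c .
\end{equation}

\begin{lemma}[A priori estimates]\label{lem-apriori}
If $\kappa$ is small enough, depending only on $\g,\rho_+,u_+$, then \eqref{assump} implies \eqref{main} on $\R\times[0,T]$.
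\end{lemma}

\begin{proof}
\underline{\it Step 1. Relative entropy.}\quad
Let $P=p(\rho)-p(\br)$ and $\Pi=P-p'(\br)\phi$. By \eqref{assump}, $\Pi$ is comparable to $\br^\g\theta^2$. Put
\[
E(t)=\int\Big(\frac{\rho\psi^2}2+\frac{\Pi}{\g-1}\Big),\qquad
I(t)=\int\Big(\psi_x^2+\bu_x(\rho\psi^2+\Pi)\Big).
\]
From the equations for $(\rho,u)$ and $(\br,\bu)$, and the identity $\rho\big(p'(\rho)-p'(\br)\big)=(\g-1)P+\Pi$, we obtain
\begin{align*}
\rho D\psi+P_x+\rho\bu_x\psi-\phi\,p(\br)_x/\br&=u_{xx},\\
\tfrac1{\g-1}\big(\Pi_t+(u\Pi)_x\big)+P\psi_x+\bu_x\Pi+\phi\psi\,p(\br)_x/\br&=0 .
\end{align*}
Multiply the first line by $\psi$, add the second and integrate. This gives
\[
E'+I=\int\bu_{xx}\psi,\qquad E(0)=0 .
\]
For $t\le L^2$ we use Cauchy's inequality, \eqref{w1} and \eqref{w2}:
\[
\int|\bu_{xx}\psi|\le\frac I2+\frac12\int\frac{\bu_{xx}^2}{\rho\,\bu_x}\le\frac I2+\frac{C}{\mu L(L+t)} .
\]
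For $t\ge L^2$ we use $\|\psi\|_{L^\infty}^2\le\|\psi\|\,\|\psi_x\|$, as in \cite{HLW}:
\[
\int|\bu_{xx}\psi|\le \frac Ct\Big(\frac E\mu\Big)^{1/4}I^{1/4}\le\frac I2+\frac{C}{t^{4/3}}\Big(\frac E\mu\Big)^{1/3}.
\]
Let $E^*=\max_{[0,T]}E$. Integration in time and Young's inequality give, for $t\le T$,
\[
E(t)+\frac12\int_0^tI\,ds\le C\cE+\frac{C}{L^{2/3}}\Big(\frac{E^*}{\mu}\Big)^{1/3}\le C\cE+\frac{E^*}2+\frac{C}{\mu^{1/2}L}.
\]
The last term is at most $C\cE$. Hence
\begin{equation}\label{entropy}
E^*+\int_0^TI\,dt\le C\cE .
\end{equation}

\underline{\it Step 2. A bound for $\rho_x$.}\quad
Let $\zeta=\psi+\partial\ln\rho=\psi+\rho_x/\rho^2$. The equations give $D\partial\ln\rho=-\partial u_x$ and $Du=\partial u_x-\rho^\g\partial\ln\rho$. Adding them removes the viscous term:
\begin{equation}\label{zeta}
D\zeta+\rho^\g\zeta=\rho^\g\psi-D\bu .
\end{equation}
By \eqref{assump} and \eqref{slow}, each of the functions $f=\pm\zeta-2c$ satisfies
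\[
Df+\rho^\g f\le-\rho^\g c+C\kappa\,\br^\g c\le0 .
\]
At $t=0$ we have $|\zeta|\le C/(\br L)\le C\kappa c$, so $f\le0$. It stays so along every particle path. Therefore $|\zeta|\le2c$, and
\begin{equation}\label{rhox}
|\rho_x|\le3c\rho^2,\qquad |\theta_x|\le C\br c .
\end{equation}

\underline{\it Step 3. An upper bound for $u_x$.}\quad
Let $\sigma=u_x-p(\rho)$ and $\cH f=Df-(f_x/\rho)_x$. Since $Du=\sigma_x/\rho$ and $Dp(\rho)=-\rho^\g u_x$,
\[
\cH\sigma=u_x(\rho^\g-u_x).
\]
We compare $\sigma$ with $B=2e^\g\br^\g\ge2\rho^\g$. By \eqref{w3}, \eqref{rhox} and \eqref{kn},
\[
|\cH B|\le5c|B_x|+\frac{|B_{xx}|}{\rho}\le CB\Big(\frac cL+\frac1{\br L^2}\Big)\le C\kappa B^2 .
\]
At $t=0$ we have $\sigma\le\bu_x\le C\kappa\br^\g<B$. Also $\sigma<B$ for large $|x|$, uniformly on $[0,T]$, because $u_x\to0$ there. Suppose that $\sigma-B$ reaches zero for a first time, at some point. Then $\cH(\sigma-B)\ge0$ at that point. But there $u_x>B\ge2\rho^\g$, so $\cH\sigma\le-B^2/2$ and $\cH(\sigma-B)<0$, a contradiction. Hence $\sigma<B$, and
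\begin{equation}\label{ux}
\psi_x\le u_x\le C\br^\g .
\end{equation}

\underline{\it Step 4. Interpolation.}\quad
If $F$ vanishes at $\pm\infty$ and $F_x\le g$ with $g\ge0$, then $|F|\le\int g$. Indeed, $F(x)=\int_{-\infty}^xF_x$ and $-F(x)=\int_x^\infty F_x$. By \eqref{rhox}, \eqref{ux}, \eqref{assump} and the bound $|c_x|\le Cc/L\le C\br c^2$,
\[
(c\,\theta^3)_x=3c\,\theta^2\theta_x+c_x\theta^3\le C\br^\g\theta^2,\qquad
\Big(\frac{\psi^3}{c^2}\Big)_x=\frac{3\psi^2\psi_x}{c^2}-\frac{2\psi^3c_x}{c^3}\le C\br\psi^2 .
\]
The right-hand sides have integral at most $CE\le C\cE$. Thus $c|\theta|^3+c|\psi/c|^3\le C\cE$, which is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm31}]
Choose $\kappa_0$ so small that Lemma \ref{lem-apriori} applies and \eqref{main} gives $|\theta|,|\psi/c|\le1/2$. Since $\theta=\psi=0$ initially, continuity in time shows that \eqref{assump} holds for all $T<T_*$. So do \eqref{main}, \eqref{entropy} and \eqref{rhox}.

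The remaining assertions are qualitative, so we fix $\mu$ and $L$. The constants $K$, and those implied by $O(\cdot)$, may depend on them but not on time. On $Q=\R\times(0,T_*)$ the functions $\rho$, $1/\rho$, $u$, $\rho_x$ and $\theta_x$ are bounded. By \eqref{entropy} and Lemma \ref{lem-wave}, $\|(\theta,\psi)\|$ is bounded and
\[
G:=|\psi_x|+\bu_x(|\theta|+|\psi|)+|\bu_{xx}|+\bu_x^2\in L^2(Q).
\]
Here we used $\|\bu_{xx}\|^2+\|\bu_x^2\|^2\le K(1+t)^{-2}$. The equations read
\[
D\theta=-\psi_x-\psi\bu_x/c,\qquad D\partial\theta=-\partial\psi_x+O(G),\qquad
D\psi=\partial\psi_x-\rho^\g\partial\theta+O(G).
\]
Note also that $(\partial\psi)_x=\partial\psi_x+O(G)$ and $\rho_x^2=O(G+|\theta_x|)$. Applying $\partial$ to \eqref{zeta}, we find that $Z=\partial\zeta$ satisfies
\[
DZ+\rho^\g Z=\rho^\g\partial\psi-\g\rho^{\g-4}\rho_x^2-\partial\big((\psi-c)\bu_x\big)=O(G+|\theta_x|).
\]
The usual multipliers (cf.\ \cite{Kanel,MN,HLW}) and Cauchy's inequality now give
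\begin{align*}
\frac d{dt}\int\rho\Big(\frac{(\partial\theta)^2}2+\psi\,\partial\theta\Big)
&=\int\theta_x(D\partial\theta+D\psi)-\int\psi_xD\theta\le-\frac{\|\theta_x\|^2}K+K\|G\|^2,\\
\frac d{dt}\int\rho\,\frac{(\partial\psi)^2}2
&=-\int(\partial\psi)_xD\psi\le-\frac{\|\psi_{xx}\|^2}K+K\|(G,\theta_x)\|^2,\\
\frac d{dt}\int\rho\,\frac{Z^2}2&=\int\rho Z\,DZ\le-\frac{\|Z\|^2}K+K\|(G,\theta_x)\|^2 .
\end{align*}
Integrating these in turn, we see that $\|(\theta_x,\psi_x)\|$ is bounded and that $\theta_x,\psi_{xx},Z\in L^2(Q)$. So $\|(\phi,\psi)\|_{H^1}$ is bounded, $T_*=\infty$, and $u_{xx}\in L^2(Q)$. Finally, $\rho_{xx}=\rho^3Z-\rho^2\psi_x+2\rho_x^2/\rho$ and $\rho_xu_x=O(G+\rho_x^2)$ belong to $L^2(Q)$. Hence so does $m_{xx}=\rho u_{xx}+2\rho_xu_x+u\rho_{xx}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We return to the original variables, with $\mu,\delta$ given by \eqref{param} and $\e$ small. Then $\e^{a\beta}\le\delta\le1/2$ and $a\beta<1$. So $L=\delta/\e\ge3$, and both $\ln L$ and $|\ln\delta|$ are at most $|\ln\e|$. Since $\e\le\e^{aN}=(\mu/|\ln\e|)^N$, \eqref{N} gives
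\[
\cE\le\frac{\e|\ln\e|^2}{\mu^{1+\beta}}\le\frac{\mu^{\max\{3,\beta\}}}{|\ln\e|^{3}},\qquad \kappa\le\frac1{|\ln\e|^{3}} .
\]
Thus Theorem \ref{thm31} applies. It yields the global solution and assertion (1), because $(\br-\rho^{r_2}_\mu,\br\bu-m^{r_2}_\mu)$ and $(\br,\bu)_x$ are continuous for $t>0$ and decay exponentially in $x$, locally uniformly in $t$.

The quantity $\br^3/c=\br^{\,3-(\g-1)/2}$ is at most $C$ if $\g\le7$, and at most $\mu^{3-\beta}$ if $\g>7$. In both cases \eqref{main} gives, for all $x$ and all $t\ge0$,
\[
|\rho^\e-\br|+|m^\e-\br\bu|\le C\br\,\big(|\theta|+|\psi/c|\big)\le C\big(\br^3\cE/c\big)^{1/3}\le C\mu/|\ln\e| .
\]
Since $\delta|\ln\delta|\le\mu^\beta$, the right-hand side in Lemma \ref{lem-approx} is at most $C_h\mu$ for $t\ge h$. This proves \eqref{rate}, and with it pointwise convergence for $t>0$. At $t=0$, $w_0(x)$ tends to $w_+$ for $x>0$ and to $u_-$ for $x<0$, so the initial data converge for $x\ne0$.
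\end{proof}

\begin{remark}\label{rem-false}
Let $\g>3$, and take the parameters of \cite{HLW}: $a=1/(\g+4)$, $\mu=\e^a|\ln\e|$ and $\delta=\e^a$. Then $\kappa\le\e^{1-a(\g+3)/2}\le\e^{1/2}$, so Theorem \ref{thm31} still applies. Assertion (1) and the pointwise convergence hold, and Lemma \ref{lem-approx} gives the rate $(\e^a|\ln\e|)^{2/(\g-1)}$.

The power of $\e$ in this rate cannot be improved. At $(x,t)=(u_-,1)$ we have $w-u_-=-y$. If this number were at most $\delta$, then
\[
\delta\ge w_0(y)-w_-\ge w_0(-\delta)-w_-=\tfrac12(w_+-w_-)(1-\tanh1),
\]
which is false for small $\e$. Hence $w-u_->\delta$, and
\[
\rho^\e(u_-,1)\ge e^{-1}\br(u_-,1)\ge C^{-1}\e^{2a/(\g-1)},\qquad\text{while}\quad\rho^{r_2}(u_-)=0 .
\]
As $2/(\g-1)<1$, the error is not $O(\e^a|\ln\e|)$. The cause is that $R$ is not Lipschitz at the vacuum when $\g>3$, so the constant in \cite[Lemma 2.3(iii)]{HLW} is not uniform in $\mu$.
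\end{remark}

\end{document}
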